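\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\lj}{[\![}
\newcommand{\rj}{]\!]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-d isothermal Euler flow]{Multi-d isothermal Euler flow: A short construction of unbounded radial similarity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Jenssen and Tsikkou: the isothermal Euler system has global radial weak solutions in which a continuous wave focuses, the density blows up while the velocity stays bounded, and a shock is reflected. The velocity comes from two applications of one contraction lemma. The density is given by a single formula, valid before, at, and after collapse, and on both sides of the shock. This formula yields a pointwise bound from which the weak form of the equations follows at once.

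The argument applies in every dimension $n\geq2$. It also shows that the construction determines the position of the reflected shock uniquely, a point left open in the original work.
\end{abstract}

\maketitle
\tableofcontents

\section{Equations}\label{sec:eq}

Isothermal flow of an ideal gas in $\RR^n$, $n\geq 2$, is governed by
\begin{equation}\label{euler}
 \rho_t+\dv(\rho{\bf u})=0,\qquad
 (\rho{\bf u})_t+\dv(\rho{\bf u}\otimes{\bf u})+\grad p=0,\qquad p=a^2\rho .
\end{equation}
Replacing $t$ by $at$ and ${\bf u}$ by ${\bf u}/a$ turns the sound speed $a>0$ into $1$, so we take $a=1$ throughout. Put $r=|{\bf x}|$ and $m=n-1$. For a radial flow,
\begin{equation}\label{assemble}
 \rho(t,{\bf x})=\rho(t,r),\qquad {\bf u}(t,{\bf x})=u(t,r)\frac{\bf x}{r},
\end{equation}
the system reads
\begin{equation}\label{radial}
 (r^m\rho)_t+(r^m\rho u)_r=0,\qquad
 (r^m\rho u)_t+\big(r^m(\rho u^2+p)\big)_r=mr^{m-1}p.
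\end{equation}
The similarity flows studied by Jenssen and Tsikkou \cite{jt} have the form
\begin{equation}\label{xi_form}
 \rho=\sgn(t)|t|^\beta\Omega(\xi),\qquad u=U(\xi),\qquad \xi=\frac rt .
\end{equation}
We shall mostly write the same flows as
\begin{equation}\label{x_form}
 \rho=r^\beta R(x),\qquad u=v(x),\qquad x=\frac tr,
\end{equation}
because $x$ is finite on the whole half-plane $\{r>0\}$, including $\{t=0\}$. We fix $\beta\in(-m,0)$ and use the notation
\[
 \kappa:=-\frac\beta m\in(0,1),\qquad b:=1-\kappa,\qquad q:=1-xv,\qquad w:=\xi-U=\frac qx .
\]

Where the flow is $C^1$ and $\rho>0$, the system \eqref{radial} is equivalent to $\rho_t+(\rho u)_r+m\rho u/r=0$ and $u_t+uu_r+\rho_r/\rho=0$. For \eqref{x_form} these two equations become
\begin{align}
 (qR)'&=-(n+\beta)vR,\label{mass_ode}\\
 qv'+\beta-xR'/R&=0.\label{mom_ode}
\end{align}
The first says that $qR'/R=xv'-(m+\beta)v$. Hence, if $q>0$ and \eqref{mass_ode} holds, then \eqref{mom_ode} is equivalent to
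\begin{equation}\label{v_ode}
 (q^2-x^2)\,v'=m(q-b).
\end{equation}
For $U(\xi)=v(1/\xi)$ this is
\begin{equation}\label{U_ode}
 (1-w^2)\,U'=m\Big(\frac w\xi-b\Big).
\end{equation}
Both \eqref{v_ode} and \eqref{U_ode} are invariant under reflection of graphs through the origin. The two sides of \eqref{U_ode} degenerate together at the sonic points $\pm P_\w$, where
\[
 P_\w=(\xi_\w,U_\w):=\Big(-\frac1b,\,-\frac\kappa b\Big).
\]

\section{Jump and entropy conditions along rays}

Suppose a similarity flow with $\rho,q>0$ has one-sided limits along a ray $r=\bar\xi t$, $\bar\xi\neq0$. The subscripts $+$ and $-$ refer to the sides of larger and smaller $r$, and $\lj\cdot\rj$ denotes the jump. The Rankine--Hugoniot conditions for \eqref{radial} can be written as $\lj\rho w\rj=0$ and $\lj\rho w^2+\rho\rj=0$. Since
\[
 \rho w=\bar\xi r^\beta qR\qquad\text{and}\qquad \rho w^2+\rho=\rho w\Big(w+\frac1w\Big),
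\]
they amount to
\begin{equation}\label{rh}
 \lj qR\rj=0,\qquad\text{and either}\quad w_+=w_-\quad\text{or}\quad w_+w_-=1.
\end{equation}
The Lax entropy condition for a 2-shock is $u_-+1>\bar\xi>u_++1$, that is,
\begin{equation}\label{lax}
 w_-<1<w_+.
\end{equation}

\section{Converging-diverging flows}

We look for a flow in which a wave reaches the origin at time $t=0$ and is reflected. As in \cite{jt}, we ask that
\begin{itemize}
 \item[(A)] $u(t,0)=0$ for $t\neq0$;
 \item[(B)] $\rho(t,r)$ and $u(t,r)$ have finite limits as $t\to0$, for each $r>0$;
 \item[(C)] the density is positive everywhere, the center of motion included.
\end{itemize}

The classical converging-diverging flows are those of Guderley \cite{gud} for the full Euler system. They were analyzed in detail by Lazarus \cite{laz} and constructed rigorously by Jang, Liu, and Schrecker \cite{jls1,jls2}. In these flows a shock converges into gas at zero pressure. Jenssen and Tsikkou showed that, in the isothermal model with $n=2$ or $3$, blowup also occurs at positive pressure \cite[Theorem 6.1]{jt}. Related isentropic and non-isentropic flows are treated in \cite{jt_is,jt_full,jen}. Smooth implosions were found by Merle, Rapha\"el, Rodnianski, and Szeftel \cite{mrrs}, and Chen, Cialdea, Shkoller, and Vicol \cite{ccsv} have continued a family of smooth non-isentropic implosions by a reflected shock. These later works concern adiabatic exponents $\gamma>1$. We know of no proof of the isothermal theorem other than the original one.

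\emph{Our goal is to prove that theorem, for the same flows and under the same hypothesis, by a simpler argument.} There are three simplifications.
\begin{enumerate}
 \item In \cite{jt} the velocity is taken from a phase portrait, whose properties are listed as the outcome of an analysis of the critical points. Here no classification of critical points is needed. One lemma produces both pieces of the velocity, with their uniqueness and their slopes.
 \item In \cite{jt} the density is built in four pieces from the momentum equation, with an asymptotic matching between $\xi=-\infty$ and $\xi=+\infty$. Here it is obtained from the mass equation by one integration over $-\infty<x<\infty$. There is nothing to match, since $t=0$ is a regular point and $qR$ does not jump at the shock.
 \item In \cite{jt} the weak formulation is verified by computing limits of integrals at $t=0$ and estimating fluxes through small spheres. Here it follows from the bound $\rho\leq \mathrm{const}\cdot r^\beta$, which can be read off from the formula for $\rho$.
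\end{enumerate}

Several ingredients are borrowed. The shape of the solution, the comparison of a trajectory with its reflection, and the location of the shock by an intersection argument are from \cite{jt}. The variables \eqref{x_form} are of the type used in \cite{laz,jt_full}. Equation \eqref{mass_ode} expresses the classical mass integral for similarity flows \cite{sed,shu}. Lemma \ref{lem} is a real-variable form of the classical existence result for Briot--Bouquet equations. The monotonicity of $f/\sigma$ used in Claim \ref{outer} is the familiar source of uniqueness in sublinear problems (cf.\ \cite{bo}). The passage from radial to multi-d weak solutions is due to Hoff \cite{hoff}. We prove everything we use beyond elementary ODE theory and integration.

Section \ref{sec:constr} constructs the flows, and Section \ref{sec:weak} defines weak solutions. Section \ref{sec:verify} verifies the definitions and ends with the main result, Theorem \ref{main}. Section \ref{sec:final} contains two further remarks.

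\section{Construction of the flows}\label{sec:constr}

\subsection{A singular initial value problem}

\begin{lemma}\label{lem}
Let $I=[y_1,y_2]$ and $g\in C^1([0,L]\times I)$. Assume $g_y<0$ and $g(\tau,y_1)\geq0\geq g(\tau,y_2)$ for all $\tau$. Then $\tau y'=g(\tau,y)$ has exactly one solution $y:(0,L]\to I$. It extends continuously to $\tau=0$, and $g(0,y(0))=0$.
\end{lemma}

\begin{proof}
Take $K>\max|g_y|$ and set $h=y+g/K$. Then $0<h_y\leq\theta$ for a constant $\theta<1$, and $h(\tau,\cdot)$ maps $I$ into $I$. The equation is $(\tau^Ky)'=K\tau^{K-1}h(\tau,y)$, which for bounded $y$ is equivalent to
\[
 y(\tau)=\int_0^1K\eta^{K-1}h\big(\eta\tau,y(\eta\tau)\big)\,d\eta .
\]
The right-hand side is a contraction in the sup norm, both on $C((0,L];I)$ and on $C([0,L];I)$. The first fact gives uniqueness and the second gives existence. Setting $\tau=0$ gives $g(0,y(0))=0$.
\end{proof}

\subsection{The radial speed near the center}

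\begin{claim}\label{inner}
Equation \eqref{U_ode} has a unique solution $\hat U$ with $\hat U(\xi)/\xi\to-\beta/n$ as $\xi\downarrow0$. It exists on $(0,1/b)$, where
\[
 0<\hat U'<1\qquad\text{and}\qquad b\xi<w<1,
\]
and it tends to $-P_\w$ as $\xi\uparrow1/b$.
\end{claim}

\begin{proof}
For $y=U/\xi$, equation \eqref{U_ode} reads
\[
 \xi y'=\frac{m(\kappa-y)}{1-\xi^2(1-y)^2}-y .
\]
Lemma \ref{lem} applies on $[0,L]\times[0,\kappa]$ for any $L<1$, and $y(0)=m\kappa/n=-\beta/n$ lies in $(0,\kappa)$. This gives local existence and uniqueness, and $\hat U'=y+\xi y'\to-\beta/n\in(0,1)$ as $\xi\downarrow0$.

Let $(0,\xi_1)$ be the maximal interval on which the solution exists with $|w|<1$. The functions
\[
 A:=(1-w^2)\hat U'=m\Big(\frac w\xi-b\Big),\qquad B:=(1-w^2)w'=1-w^2-A
\]
are positive for small $\xi$, and $w>0$ as long as $B>0$. Suppose one of them vanishes, and consider the first point where this happens. If $A=0$ there, then $w'=1$ and $A'=m(1-b)/\xi>0$. If $B=0$ there, then $w'=0$ and $B'=mw/\xi^2>0$. Neither is possible at the first zero of a positive function. So $A,B>0$ on $(0,\xi_1)$, which gives the stated inequalities there.

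In particular $\xi_1\leq1/b$ and $w$ is increasing. By maximality $w\to1$ as $\xi\uparrow\xi_1$. Then $0<A<1-w^2$ forces $A\to0$, so that $\xi_1=1/b$ and $\hat U\to1/b-1=-U_\w$.
\end{proof}

We extend $\hat U$ to a continuous odd function on $[\xi_\w,-\xi_\w]$. By symmetry it solves \eqref{U_ode} for negative $\xi$ as well.

\subsection{The outer radial speed for $t\leq0$}

In the $(x,v)$-plane the point $P_\w$ becomes $(-b,U_\w)$. Let $\lambda_-<\lambda_+$ be the roots of
\begin{equation}\label{quad}
 \lambda^2-\Big(1+\frac{mb}2\Big)\lambda+\frac{mb^2}2=0 .
\end{equation}
The left-hand side is negative at $\lambda=1$, so $\lambda_-<1<\lambda_+$.

\begin{claim}\label{outer}
Equation \eqref{v_ode} has a solution $v_\kk$ on $(-b,0]$ with
\begin{equation}\label{class}
 v>U_\w,\qquad v(-b+)=U_\w .
\end{equation}
Any solution satisfying \eqref{class} on an interval $(-b,-b+L]$, $L\leq b$, agrees there with $v_\kk$. Moreover $0<v_\kk'<m/b$, and $U_\kk(\xi):=v_\kk(1/\xi)$, $\xi<\xi_\w$, reaches $P_\w$ with slope $1-\lambda_+$.
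\end{claim}

\begin{proof}
Put $\tau=x+b$, $z=|x|=b-\tau$, and $v=U_\w+\tau\sigma$ with $\sigma>0$. Then
\begin{equation}\label{q_id}
 q-b=\tau\Big(\frac\kappa b+z\sigma\Big),\qquad q-z=\tau\Big(\frac1b+z\sigma\Big).
\end{equation}
The factor $\tau$ cancels in \eqref{v_ode}, leaving
\[
 v'=f(\tau,\sigma):=\frac m{q+z}\cdot\frac{\kappa+bz\sigma}{1+bz\sigma}.
\]
The function $f$ is smooth on $[0,b]\times(0,\infty)$ and satisfies
\begin{equation}\label{f_bd}
 \frac{m\kappa}{q+z}\leq f<\frac m{q+z}\leq\frac mb .
\end{equation}
Since $v'=\sigma+\tau\sigma'$, the equation for $y=\log\sigma$ is
\[
 \tau y'=g:=\frac f\sigma-1=\frac{m(\kappa/\sigma+bz)}{(q+z)(1+bz\sigma)}-1 .
\]
The numerator has a negative $\sigma$-derivative and the denominator is nondecreasing in $\sigma$, so $g_y<0$. By \eqref{f_bd}, $g\to+\infty$ as $y\to-\infty$ and $g\to-1$ as $y\to+\infty$, uniformly in $\tau$. Thus Lemma \ref{lem} applies on $[0,L]\times[-N,N]$ for every $L\leq b$ and all large $N$. With $L=b$ it yields $v_\kk$.

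For any solution satisfying \eqref{class} on $(-b,-b+L]$, the function $q$ is bounded. By \eqref{f_bd}, $v'$ lies between two positive constants, and hence so does its mean value $\sigma$. Thus $y$ is bounded, and the lemma gives $v=v_\kk$.

Finally, $v_\kk'\to\sigma_0$ as $\tau\downarrow0$, where $\sigma_0=f(0,\sigma_0)>0$. In terms of $\lambda=1+b^2\sigma_0>1$ this relation is $\lambda-1=\frac{mb}2\cdot\frac{\lambda-b}\lambda$, which is \eqref{quad}. So $\lambda=\lambda_+$, and $U_\kk'=-x^2v_\kk'\to1-\lambda_+$.
\end{proof}

A solution on $(-\infty,\xi_\w)$ that reaches $P_\w$ with negative slope satisfies \eqref{class} near $x=-b$. Therefore $U_\kk$ is the only solution with slope $1-\lambda_+$; it is the \emph{kink solution} of \cite{jt}. Its limit at $\xi=-\infty$ is the finite number $v_\kk(0)$. The hypothesis of \cite[Theorem 6.1]{jt} is the following.

\begin{assumption}\label{ass}
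The exponent $\beta\in(-m,0)$ is such that $U^*:=U_\kk(-\infty)=v_\kk(0)<0$.
\end{assumption}

\begin{remark}\label{range}
If $\kappa\geq b$, then \eqref{q_id} gives $q+z\geq2b$, and \eqref{f_bd} gives $U^*<-\kappa/b+m/2$. So the assumption holds whenever $\kappa/b\geq\max\{1,m/2\}$. For $n=2$ or $3$ this is the range $-m<\beta\leq-m/2$. (The estimate is a variant of one in \cite{jt}.)
\end{remark}

\subsection{The radial speed for $t\geq0$ and the reflected shock}

The point $(0,U^*)$ is a regular point of \eqref{v_ode}, so we simply continue $v_\kk$ through it.

\begin{claim}\label{cont}
The solution $v_\kk$ extends to an interval $(-b,X)$, with $b<X\leq\infty$, on which
\[
 q>\max\{b,|x|\},\qquad v_\kk'>0,\qquad |v_\kk|<\kappa/b .
\]
If $X<\infty$, then $q\to X$ as $x\uparrow X$.
\end{claim}

\begin{proof}
In the rectangle $\{|x|<b,\ |v|<\kappa/b\}$ we have $q>b>|x|$, so \eqref{v_ode} is regular there and $v'>0$. The rectangle contains the graph of $v_\kk$ over $(-b,0]$, and hence also that of the reflected solution $-v_\kk(-x)$ over $[0,b)$. The latter starts at $-U^*>U^*$. The continuation of $v_\kk$ increases and cannot cross it. So the continuation exists on $[0,b)$, stays in the rectangle, and has a limit $v_\kk(b-)\leq\kappa/b$.

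If equality held, then $-v_\kk(-x)$ would satisfy \eqref{class} on $(-b,0]$. Claim \ref{outer} would then give $-U^*=U^*$, which is false. Hence $q(b-)>b$, and $v_\kk$ continues past $x=b$.

Let $[b,X)$ be the maximal interval on which it exists with $q>x$. There $q>b$, so $v_\kk'>0$, while $v_\kk<1/x-1\leq\kappa/b$. Thus $v_\kk$ has a finite limit at $X$. If $X<\infty$, maximality forces $q\to X$.
\end{proof}

Set $\tilde U(\xi):=v_\kk(1/\xi)$ for $\xi>1/X$, with $1/\infty=0$. On $(1/X,1/b]$ consider
\[
 w_+(\xi):=\xi-\tilde U(\xi)>1\qquad\text{and}\qquad w_-(\xi):=\xi-\hat U(\xi)\in(0,1].
\]
Both are strictly increasing, by Claims \ref{cont} and \ref{inner}. Their product exceeds $1$ at $\xi=1/b$, where $w_-=1$. As $\xi\downarrow1/X$ it tends to $w_-(1/X)<1$ if $X<\infty$, and to $0$ if $X=\infty$. So there is exactly one $\xi_\s\in(1/X,1/b)$ with
\begin{equation}\label{shock}
 w_+(\xi_\s)\,w_-(\xi_\s)=1,
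\end{equation}
and the entropy condition \eqref{lax} holds there.

\medskip\noindent{\bf Summary.} With $x_\s:=1/\xi_\s$, the radial speed is $u(t,r)=v(t/r)$, where
\begin{equation}\label{v_final}
 v(x):=\begin{cases} v_\kk(x), & -b<x<x_\s,\\ \hat U(1/x), & x\leq-b\ \text{ or }\ x\geq x_\s.\end{cases}
\end{equation}
This function is continuous except at $x_\s$ and solves \eqref{v_ode} except at $-b$ and $x_\s$. It is Lipschitz on each of the three intervals determined by these points. By Claims \ref{inner} and \ref{cont},
\begin{equation}\label{v_bd}
 |v|\leq\kappa/b,\qquad q\geq b,\qquad\text{and}\qquad xv(x)>0\ \text{ for large }|x|.
\end{equation}

\subsection{The density field}

Equation \eqref{mass_ode} is a linear equation for $qR$, and \eqref{rh} asks that $qR$ be continuous. These conditions determine the density up to a constant factor $C>0$:
\begin{equation}\label{rho_final}
 \rho(t,r)=r^\beta R\Big(\frac tr\Big),\qquad
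 R(x):=\frac C{q(x)}\exp\Big(-(n+\beta)\int_0^x\frac{v(\eta)}{q(\eta)}\,d\eta\Big),\qquad x\in\RR .
\end{equation}
By Section \ref{sec:eq}, $(\rho,u)$ is a classical solution of \eqref{radial} in $\{r>0\}$ away from the rays $r=\xi_\w t$ and $r=\xi_\s t$. It is continuous across the first ray, and by \eqref{shock} it satisfies \eqref{rh} across the second. By \eqref{v_bd} the integral in \eqref{rho_final} is bounded below, uniformly in $x$. Therefore, for a constant $C_1$,
\begin{equation}\label{key}
 0<\rho(t,r)\leq C_1r^\beta\quad\text{and}\quad |u(t,r)|\leq\kappa/b\qquad\text{for all }t\in\RR,\ r>0 .
\end{equation}

It remains to check (A)--(C). Requirement (A) holds since $\hat U(0)=0$. Requirement (B) holds since $v$ and $R$ are smooth at $x=0$, with
\begin{equation}\label{collapse}
 \rho(0,r)=Cr^\beta,\qquad u(0,r)=U^*.
\end{equation}
For (C), write the flow in the form \eqref{xi_form}. The equation $u_t+uu_r+\rho_r/\rho=0$ gives $\Omega'/\Omega=(\xi-\hat U)\hat U'$ for small $\xi\neq0$, and this is bounded. So $\Omega(0\pm)$ are finite and nonzero, and for $t\neq0$ the density extends continuously to $r=0$ with a positive value.

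\begin{remark}\label{same}
These are the flows of \cite{jt}. There, $\hat U$ and $U_\kk$ are singled out by their slopes at the origin and at $P_\w$, the solution $\tilde U$ by $\tilde U(+\infty)=U^*$, and $\xi_\s$ by \eqref{shock}. The density is fixed by the equations, by continuity across $r=\xi_\w t$ and $t=0$, and by the jump conditions. We have seen that each of these specifications has only one solution, apart from the factor $C$. That factor corresponds to the free constant $\Omega(0-)<0$ in \cite{jt}.
\end{remark}

\section{Multi-d and radial weak solutions}\label{sec:weak}

We use the two notions of solution from \cite{jt}.

\begin{definition}\label{def_multi}
A pair $(\rho,{\bf u})$ of measurable functions is a \emph{weak solution} of \eqref{euler} if
\begin{itemize}
 \item[(1)] $\rho$ and $\rho{\bf u}$ belong to $C^0(\RR_t;L^1_{loc}(\RR^n))$;
 \item[(2)] $\rho|{\bf u}|^2$ and $p$ belong to $L^1_{loc}(\RR\times\RR^n)$;
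 \item[(3)] for all $\varphi\in C^1_c(\RR\times\RR^n)$ and $1\leq i\leq n$,
 \[
  \iint(\rho\varphi_t+\rho{\bf u}\cdot\nabla\varphi)\,d{\bf x}\,dt=0,\qquad
  \iint(\rho u_i\varphi_t+\rho u_i{\bf u}\cdot\nabla\varphi+p\varphi_{x_i})\,d{\bf x}\,dt=0 .
 \]
\end{itemize}
\end{definition}

In the next definition $r$ ranges over $[0,\infty)$. Thus local integrability includes $r=0$, and the supports of test functions may meet $\{r=0\}$.

\begin{definition}\label{def_rad}
A pair $(\rho,u)$ of measurable functions is a \emph{radial weak solution} of \eqref{radial} if
\begin{itemize}
 \item[(i)] $\rho$ and $\rho u$ belong to $C^0(\RR_t;L^1_{loc}(r^mdr))$;
 \item[(ii)] $\rho u^2$ and $p$ belong to $L^1_{loc}(dt\times r^mdr)$;
 \item[(iii)] for all $\psi\in C^1_c(\RR\times[0,\infty))$,
 \begin{equation}\label{weak_mass}
  \iint(\rho\psi_t+\rho u\psi_r)\,r^m\,dr\,dt=0,
 \end{equation}
 and, if in addition $\psi(t,0)\equiv0$,
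 \begin{equation}\label{weak_mom}
  \iint\Big(\rho u\psi_t+\rho u^2\psi_r+p\Big(\psi_r+\frac{m\psi}r\Big)\Big)\,r^m\,dr\,dt=0 .
 \end{equation}
\end{itemize}
\end{definition}

Through \eqref{assemble}, every radial weak solution is a weak solution. We recall the argument of Hoff \cite{hoff}. In polar coordinates (i) and (ii) become (1) and (2). Given $\varphi$, put
\[
 \psi(t,r)=\int_{|{\bf y}|=1}\varphi(t,r{\bf y})\,dS,\qquad
 \psi^i(t,r)=\int_{|{\bf y}|=1}y_i\,\varphi(t,r{\bf y})\,dS .
\]
Then $\psi^i(t,0)=0$, and the divergence theorem gives $r^m\psi^i=\int_{|{\bf x}|<r}\varphi_{x_i}\,d{\bf x}$. Differentiating in $r$, we find $\int_{|{\bf y}|=1}\varphi_{x_i}(t,r{\bf y})\,dS=\psi^i_r+m\psi^i/r$. The identities in (3) are therefore \eqref{weak_mass} for $\psi$ and \eqref{weak_mom} for $\psi^i$.

\section{The similarity flows as weak solutions}\label{sec:verify}

Let $(\rho,u)$ be given by \eqref{v_final} and \eqref{rho_final}. By \eqref{key}, each of $\rho=p$, $\rho|u|$, and $\rho u^2$ is at most a constant times $r^\beta$, uniformly in $t$.

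\subsection{Integrability and continuity in time}
Since $r^\beta\in L^1_{loc}(r^mdr)$, condition (ii) holds. For any $t_0$ we have $(\rho,u)(t,r)\to(\rho,u)(t_0,r)$ as $t\to t_0$, for all $r>0$ with at most one exception. Dominated convergence gives (i).

\subsection{The weak form}
Suppose first that $\psi$ vanishes near $\{r=0\}$. The two rays divide its support into at most three parts, on each of which $(\rho,u)$ is a Lipschitz solution of \eqref{radial}. Integrate by parts on each part. The boundary terms cancel by \eqref{rh}, and we obtain \eqref{weak_mass} and \eqref{weak_mom}.

For general $\psi$, apply this to $\chi(r/\delta)\psi$, where $\chi$ is smooth, equal to $0$ on $[0,1]$, and equal to $1$ on $[2,\infty)$. The terms containing $\chi'$ are bounded by a constant times
\[
 \frac1\delta\int_\delta^{2\delta}r^{\beta+m}\,dr=O(\delta^{\beta+m}),
\]
which tends to $0$ with $\delta$ because $\beta>-m$. The remaining terms converge to \eqref{weak_mass} and \eqref{weak_mom} by dominated convergence; in \eqref{weak_mom} the quotient $\psi/r$ is bounded. This proves (iii).

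\medskip
We have established the following theorem. By Remark \ref{same}, the cases $n=2,3$ contain \cite[Theorem 6.1]{jt}.

\begin{theorem}\label{main}
Consider the isothermal Euler system \eqref{euler} in dimension $n=m+1\geq2$, with speeds measured in units of $a$. Let $\beta\in(-m,0)$ be any exponent for which the kink solution satisfies $U^*=U_\kk(-\infty)<0$; such exponents exist by Remark \ref{range}. Then, for each $C>0$, formulas \eqref{v_final} and \eqref{rho_final} define a radial weak solution of \eqref{radial} in the sense of Definition \ref{def_rad}. Through \eqref{assemble} they define a weak solution of \eqref{euler} on $\RR\times\RR^n$ in the sense of Definition \ref{def_multi}.

The flow satisfies {\rm(A)--(C)}. For $t<0$ it is continuous and directed toward the origin, with a kink converging along $r=\xi_\w t$. For $t>0$ its only discontinuity is an entropy admissible 2-shock expanding along $r=\xi_\s t$. The density blows up at $(t,{\bf x})=(0,0)$, with $\rho(0,{\bf x})=C|{\bf x}|^\beta$, while the speed never exceeds $|\beta|/(m+\beta)$.
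\end{theorem}

For the description at $t<0$, note that $v<0$ for $x\leq0$. The derivative of the velocity fails to exist along $r=\xi_\w t$ because $\hat U$ is increasing, whereas $U_\kk$ arrives with negative slope.

\section{Concluding remarks}\label{sec:final}

In \cite{jt} the shock is located by intersecting the graph of $\tilde U$ with the Hugoniot locus $\hat H(\xi)=\xi+1/(\hat U(\xi)-\xi)$. Numerical plots there suggested that $\hat H$ is increasing, so that the intersection is unique, but no proof was given. Since $\hat H=\xi-1/w_-$, the inequality $\hat U'<1$ of Claim \ref{inner} gives $\hat H'=1+w_-'/w_-^2>1$ on $(0,1/b)$. This uniqueness concerns the construction only; we make no claim about uniqueness among all weak solutions.

Finally, the continuation past collapse depends on Assumption \ref{ass} only through Claim \ref{cont}. There it keeps the outer solution away from the sonic point $-P_\w$, and this is what produces a shock of positive strength. Remark \ref{range} gives a sufficient condition for the assumption. We have not determined the full set of exponents $\beta$ for which it holds.

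\end{document}
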